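\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}
\title{Quantum-inspired classical algorithms for all label-invariant problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
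\maketitle

\begin{abstract}
Known dequantization results imitate particular quantum techniques, most generally the singular value transformation. We prove a dequantization theorem for arbitrary quantum algorithms. Let a matrix $A\in\bbc^{m\times n}$ be stored in the data structure of Kerenidis and Prakash, and consider any problem that is invariant under reordering the rows and reordering the columns. If a quantum algorithm solves it with $T$ state preparations and entry queries, then a classical algorithm solves it with $O(T^6)$ length-squared samples and entry queries. Nothing is assumed about the rank, norm, or condition number of $A$, and the exponent $6$ is optimal. The computation that follows the classical queries can be done efficiently by an ordinary quantum circuit, so quantum access to the data can be eliminated at polynomial cost. The optimal exponent drops to $4$ when row states are replaced by a Frobenius-normalized block-encoding. When $A$ has rank $k$, we show that $\widetilde O(k^3T^2)$ classical queries suffice, even if both row and column states are available. Thus, on low-rank data, the quantum query speedup for every such problem is at most quadratic, up to $\poly(k)$ and logarithmic factors.
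\end{abstract}

\section{Introduction}

Many proposed quantum speedups concern a matrix that is far too large to read. Harrow, Hassidim, and Lloyd~\cite{HHL09} showed how to prepare the solution of a sparse, well-conditioned linear system as a quantum state in time polylogarithmic in the dimension. For dense data, Kerenidis and Prakash~\cite{KP17} described a data structure which, when held in quantum random access memory (QRAM), lets an algorithm prepare any row of $A$ and the vector of row norms as quantum states. It has become a standard input model for quantum machine learning.

The same data structure supports classical length-squared sampling~\cite{FKV04}, which Tang~\cite{T19} used to dequantize the recommendation algorithm of~\cite{KP17}. Chia, Lin, and Wang~\cite{CLW18} and Gily\'en, Lloyd, and Tang~\cite{GLT18} did the same for low-rank linear systems, and Chia \textit{et al.}~\cite{CGL22} for the quantum singular value transformation~\cite{GSLW19}. The overhead was later reduced to a fourth power of $\|A\|_F/\|A\|$~\cite{SM22,BT24}. Recently, Chakrabarti, Herman, Kim, and Ozgul~\cite{CHKO26} proved that this power is optimal for linear systems and related tasks. In the other direction, Gr{\o}nlund and Larsen~\cite{GL24} proved an exponential separation for systems with sparse rows and columns.

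These upper bounds show that the known algorithms can be imitated. They leave open whether a different quantum algorithm, for a different task, could extract exponentially more from the same data structure. Some restriction on the task is needed, because a single row can hold an instance of Forrelation~\cite{BS21}. Forrelation, however, depends on the order of the coordinates. Regression, principal component analysis, recommendation, clustering, and linear programming do not depend on the order in which data points and features are listed.

For algorithms that only query entries, such symmetry is known to limit quantum speedups. This was discovered by Aaronson and Ambainis~\cite{AA14}, sharpened by Chailloux~\cite{Cha19}, and extended to graph properties by Ben-David \textit{et al.}~\cite{BCG20}. Very recently, Huang, Li, Ye, and Zheng~\cite{HLYZ26} found the optimal exponents, which are $2$ for symmetric functions and $4$ for graph properties. These theorems give no dimension-free bound in the QRAM model, where a single state preparation can be worth $\Omega(\sqrt n)$ entry queries. Nor is an extension automatic. Preparing a row resembles an adjacency-list query, and in the adjacency-list model symmetric problems do have exponential speedups~\cite{BCG20}.

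We determine the largest possible speedup for symmetric problems in the QRAM model. With the data structure of~\cite{KP17,CLW18} it is a sixth power, with block-encodings it is a fourth power, and for matrices of bounded rank it is a square.

\subsection{Notations, problem definition, and main results}

The input consists of a nonzero matrix $A$, with row set $R$ of size $m$ and column set $C$ of size $n$, and a constant number of nonzero vectors, each indexed by $R$ or by $C$. We write the input as $(A,b)$ for short. Entries are given as bit strings of a fixed length. We call $R$ and $C$ the \emph{parts} of $\Omega=R\cup C$. Either $R\cap C=\emptyset$, as for a table of data points and features, or $R=C$, as for a Hamiltonian or a graph. Rows and columns are written $A(i,\cdot)$ and $A(\cdot,j)$. For a nonzero vector $v$, let $\D_v(i)=|v(i)|^2/\norm v^2$ and $\ket v=v/\norm v$. The notation $\widetilde O$ hides factors polylogarithmic in its argument, and never factors depending on $m$ or $n$.

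An output is a bit string together with a list of indices from $\Omega$. Each listed index is counted as one query. A \emph{problem} assigns to every valid input a convex set of \emph{acceptable} output distributions. An algorithm solves the problem \emph{with additional error $\epsilon$} if, on every valid input, its output distribution is within total variation distance $\epsilon$ of an acceptable one. Throughout, $0<\epsilon<1/2$ and $T\ge1$.

A \emph{relabeling} is a permutation $\pi$ of $\Omega$ that preserves each part. Put $A^\pi(x,x')=A(\pi x,\pi x')$ and $b^\pi(x)=b(\pi x)$. A problem is \emph{label-invariant} if two conditions hold for every valid $(A,b)$ and every $\pi$. The input $(A^\pi,b^\pi)$ must be valid, and applying $\pi$ to the output indices must turn acceptable distributions for $(A^\pi,b^\pi)$ into acceptable distributions for $(A,b)$. One example is approximate sampling from $\D_{A^{-1}b}$, where $A^{-1}$ is the pseudo-inverse. Another is estimating an entry of $A^{-1}b$, with the entry specified by a standard basis vector in the input.

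The kinds of access are defined in Section~\ref{sec:assump}. \emph{Row access} is the model of~\cite{KP17} for quantum algorithms and of~\cite{T19,CLW18} for classical ones.

\begin{restatable}{theorem}{mainrow}\label{thm:row}
Let $R\cap C=\emptyset$. If a quantum algorithm solves a label-invariant problem with $T$ queries under row access, then a classical algorithm solves it with additional error $\epsilon$ using $O(T^6/\epsilon^5)$ queries under row access. Moreover, suppose the quantum algorithm is a given circuit of $\tau$ gates and the entries have $w$ bits. Then the simulation can be carried out in time $\poly(\tau,w,1/\epsilon,\log(mn))$ on a quantum computer that accesses the input only through these classical queries.
\end{restatable}

Many algorithms use row states only to build a block-encoding of $A/\|A\|_F$ or the state $\sum_{i,j}A(i,j)\ket{i,j}/\|A\|_F$. \emph{Block access} provides these two primitives instead of row states.

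\begin{restatable}{theorem}{mainblock}\label{thm:block}
If a quantum algorithm solves a label-invariant problem with $T$ queries under block access, then a classical algorithm solves it with additional error $\epsilon$ using $O(T^4/\epsilon^4)$ queries under block access.
\end{restatable}

The third theorem concerns low-rank matrices, of arbitrary condition number. It also allows \emph{two-sided access}, in which columns can be prepared or sampled as well as rows.

\begin{restatable}{theorem}{mainrank}\label{thm:rank}
Suppose that all valid matrices of a label-invariant problem have rank at most $k$. If a quantum algorithm solves the problem with $T$ queries under row access or two-sided access, then a classical algorithm solves it with additional error $\epsilon$ using $\widetilde O(k^3T^2/\epsilon^4)$ queries under the same kind of access.
\end{restatable}

The last theorem shows that these results are essentially the best possible.

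\begin{restatable}{theorem}{mainlower}\label{thm:lower}
Fix $\delta>0$. For all integers $1\le k\le N$ with $N\ge 2$, there are label-invariant decision problems with the following bounded-error query complexities. The classical lower bounds hold under two-sided access.
\begin{enumerate}
\item A problem on $k\times kN$ matrices with $R\cap C=\emptyset$ takes $O(\sqrt N)$ quantum queries under row access, and needs $\Omega((k^2N)^{1-\delta})$ classical queries.
\item A problem on $N\times N$ matrices takes $O(\log N)$ quantum queries under two-sided access, or under row access if $R=C$, and needs $\Omega(N^{2-2\delta})$ classical queries.
\end{enumerate}
\end{restatable}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Statement 1 of Theorem~\ref{thm:lower} with $k=N$ shows that the exponent $6$ in Theorem~\ref{thm:row} is optimal. With $k=1$ it shows that the exponent $2$ in Theorem~\ref{thm:rank} is optimal. The exponent $4$ in Theorem~\ref{thm:block} is optimal already for linear systems~\cite{CHKO26}. Statement 2 shows that Theorem~\ref{thm:row} fails under two-sided access, and also when $R=C$.
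\item We have not determined the power of $k$ in Theorem~\ref{thm:rank}, which lies between $2$ and $3$. We have not optimized the dependence on $\epsilon$.
\item The bounds for fully classical algorithms count queries and not time. No general time bound can be expected, since a single entry can encode a factoring instance. The second part of Theorem~\ref{thm:row} says that any superpolynomial speedup in time can also be obtained without QRAM.
\item Sampling from $A^{-1}b$, for $b$ in the column space and $A$ of rank $k$ and condition number $\kappa$, takes $\widetilde O(\sqrt k\kappa)$ quantum queries at constant error~\cite{CGJ19}. Theorem~\ref{thm:rank} turns this into $\widetilde O(k^4\kappa^2)$ classical queries without using anything about linear systems. The query bound in~\cite{CLW18} scales as $k^{26}\kappa^{46}$.
\end{enumerate}

\subsection{Outline of the algorithms}

As in~\cite{FKV04,CLW18}, we sample a small submatrix and compute on it. In our case the submatrix need not approximate $A$ in any norm. We show instead that the quantum algorithm can be rewritten so that it never touches any other entry.

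\paragraph{Confining the algorithm to a sample.} Following~\cite{Cha19}, we run the algorithm on a randomly relabeled input. We generate the relabeling lazily with the compressed permutation oracle~\cite{Car25,CM26}, a descendant of Zhandry's compressed oracle~\cite{Zha19}. A true index of $A$ can then enter or leave the computation only through one of $O(T)$ special gates. We replace each such gate by many weak interactions with fresh \emph{program states}, in the manner of density matrix exponentiation~\cite{LMR14,KLL17}. Afterwards, indices are moved and copied, but the set of indices present anywhere in the machine never changes. This set can therefore be measured before the computation starts, and measuring it amounts to classical length-squared sampling.

Trading queries for copies of a state is also the idea behind sample-to-query lifting~\cite{WZ23}, and copies were used to emulate a compressed oracle in~\cite{TZ25}. For graph properties with entry queries alone, the quartic bound is due to~\cite{HLYZ26}, and we claim no novelty for that case.

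\paragraph{Exploiting low rank.} For Theorem~\ref{thm:rank} we cannot afford to read the sampled submatrix, and rows may lead to columns that lead to further rows. We keep a guess for the submatrix and a short list of rows and columns to sample from. We simulate the quantum algorithm on the guess, and spot-check the places where it puts its amplitude. If the checks pass, a hybrid argument~\cite{BBBV97} shows that the simulation is accurate. A failed check either lowers the rank of the error in the guess or, with high probability, doubles a determinant. Neither can happen often.

\section{Sampling assumptions and quantum oracles}\label{sec:assump}

All algorithms are told $m$, $n$, $\|A\|_F$, and the norms of the input vectors. We first state the classical assumptions. Every operation listed counts as one query.

\begin{assumption}[Row access]\label{asmp:row}
The following operations are available.
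\begin{enumerate}
\item Read $A(i,j)$, $\norm{A(i,\cdot)}^2$, or an entry of an input vector.
\item Sample from $\D_v$, where $v$ is an input vector or the vector of row norms.
\item Sample from $\D_{A(i,\cdot)}$ for any given nonzero row $i$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Two-sided access]
The operations of Assumption~\ref{asmp:row} are available for rows and for columns.
\end{assumption}

\begin{assumption}[Block access]
Operations 1 and 2 of Assumption~\ref{asmp:row} are available for rows and for columns. In addition, one can sample a pair $(i,j)$ from $\D_{\mathrm{vec}(A)}$, where $\mathrm{vec}(A)$ is the vector of all entries of $A$.
\end{assumption}

The binary trees of~\cite{KP17} support Assumption~\ref{asmp:row} in polylogarithmic time per operation. Building them for the transpose as well gives the other two assumptions. We call a vector \emph{global} if it can be sampled through operation 2, or if it is $\mathrm{vec}(A)$ under block access. A \emph{line} is a nonzero row or column that can be sampled through operation 3.

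The quantum oracles act on a row register with basis $R\cup\{\bot\}$ and a column register with basis $C\cup\{\bot\}$, where $\bot$ denotes a blank register. A read XORs the requested value into a work register, and does nothing if a required index is blank. Sampling from $\D_v$ is replaced by the unitary $U_v$ that exchanges the blank state with $\ket v$ and fixes everything orthogonal to both. For operation 3, the row register selects $i$ and $U_{A(i,\cdot)}$ acts on the column register; nothing happens if $i$ is blank or its row is zero. Columns are treated symmetrically. Under block access, a quantum algorithm may also apply $B^{\pm1}$, where
\begin{align}
B=e^{G_A/2},\qquad G_A=\frac1{\|A\|_F}\sum_{i,j}A(i,j)\ket{i,\bot}\bra{\bot,j}-\hc
\end{align}
Here $\hc$ denotes the adjoint of the preceding expression. A block-encoding of $A$ with normalization $O(\|A\|_F)$ and precision $\eta$ can be built from $O(\log(1/\eta))$ uses of $B^{\pm1}$~\cite{GSLW19}. Every oracle may be controlled by a work qubit.

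Our theorems thus cover every algorithm that treats state preparation as a black box, since such an algorithm must work with $U_v$ in particular. As usual in this area, both kinds of algorithms use the data structure only through the listed operations. We do not consider algorithms that inspect the internal nodes of the trees.

\section{Technical lemmas}\label{sec:tech}

We first recall the compressed permutation oracle. We then develop the tools that turn state preparations into classical samples. The last lemma of the section is used only for low-rank matrices.

\subsection{Compressed permutations}

A \emph{forward query} to a permutation $\pi$ of an $N$-element set takes an argument $x$ and exchanges $\ket\bot$ with $\ket{\pi x}$ in a response register. It does nothing if $x=\bot$. An \emph{inverse query} does the same with $\pi^{-1}$.

A \emph{database} $D$ is an injective partial function on the same set. For every $D$ that is undefined at $x$, the \emph{compression} $K_x$ exchanges
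\begin{align}\label{eq:compress}
\ket D\quad\text{and}\quad\frac1{\sqrt{N-|D|}}\sum_{y\notin\mathrm{im}(D)}\ket{D\cup\{(x,y)\}},
\end{align}
and it fixes everything orthogonal to these states. A compressed forward query with argument $x\neq\bot$ has three steps. It applies $K_x$, exchanges $\ket\bot$ with $\ket{D(x)}$ in the response register if $D(x)$ is defined, and applies $K_x$ again. A compressed inverse query does the same with $D^{-1}$ in place of $D$. The database starts empty and gains at most one pair per query. We use the following theorem of Carolan and Majenz.

\begin{theorem}[\cite{CM26}]\label{thm:cm}
Consider a quantum algorithm making $t\le\sqrt N$ forward and inverse queries. Its final state with a uniformly random permutation and its final state with the compressed oracle, after the database is traced out, are at trace distance $O(t/\sqrt N)$.
\end{theorem}

The theorem is often stated for queries that XOR the answer into the response register. Our form of query consists of an XOR query into a zeroed scratch register, the exchange, and a second XOR query. The two inner compressions cancel, so the same identity holds for the compressed oracle. For a blank argument, one queries an arbitrary point and skips the exchange.

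\subsection{Sampling techniques}

Our circuits act on \emph{work registers}, on databases, and on \emph{index registers}. An index register holds $\bot$, an element of $\Omega$, or a pair of elements. Fix a set $\Omega_0\subseteq\Omega$. The \emph{support} $\supp(s)$ of a basis state $s$ is the union of $\Omega_0$, the elements held in index registers, and the images of the databases. The \emph{sector} $S$ is the span of the basis states whose support is exactly $S$. An operator is \emph{conservative} if it maps every sector to itself. It stays conservative when further registers are added.

For a distribution $q$ on elements or pairs, define the state
\begin{align}
\ket{\phi_q}=\frac1{\sqrt2}\Bigl(\ket\bot+\sum_\omega\sqrt{q(\omega)}\,\ket\omega\Bigr)
\end{align}
of an index register. Let $G$ be skew-Hermitian. A \emph{program of cost $\Lambda$} for $G$ consists of a product $\ket\phi$ of one or two such states on new registers, and a conservative skew-Hermitian operator $g$ on the enlarged space, such that
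\begin{align}\label{eq:program}
(I\otimes\bra\phi)\,g\,(I\otimes\ket\phi)=G\qquad\text{and}\qquad\norm{g\,(I\otimes\ket\phi)}\le2\sqrt\Lambda .
\end{align}
To \emph{expand} a gate $e^{\theta G}$ into $L$ steps means to replace it by $L$ gates $e^{\theta g/L}$, each using a fresh copy of $\ket\phi$. We always have $|\theta|\le\pi/2$. The next lemma is a version of the analysis in~\cite{LMR14,KLL17} that needs no bound on $\norm g$.

\begin{lemma}\label{lem:expand}
In any circuit, expanding $t$ gates with programs of cost at most $\Lambda$ into $L$ steps each changes the output distribution by at most $20t\Lambda/L$ in total variation distance.
\end{lemma}
\begin{proof}
Put $a=\theta/L$. Since $|e^{ix}-1-ix|\le x^2/2$ for real $x$, we can write $e^{ag}=I+ag+gXg$ with $\norm X\le a^2/2$. The same holds for $G$, and $\norm G\le2\sqrt\Lambda$. Eq.~\eqref{eq:program} now gives
\begin{align}
\norm{(I\otimes\bra\phi)e^{ag}(I\otimes\ket\phi)-e^{aG}}\le4a^2\Lambda\le10\Lambda/L^2 .
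\end{align}
Let $\psi$ and $\Psi$ be the final states of the original and the expanded circuit. Let $\Phi$ be the product of all program states, and put $\psi'=(I\otimes\bra\Phi)\Psi$. Each program state is used once. Hence $\psi'$ is obtained from the original circuit by replacing $tL$ factors $e^{aG}$ with the contractions above, and $\norm{\psi-\psi'}\le\xi:=10t\Lambda/L$. For the projector $P$ onto any set of outputs, $\norm{P\Psi}^2\ge\norm{P\psi'}^2\ge\norm{P\psi}^2-2\xi$.
\end{proof}

A \emph{star} consists of a basis state $s$, called its root, and further basis states $s_\omega$ whose support is $\supp(s)$ together with the elements of $\omega$. Given disjoint stars and amplitudes $v_s(\omega)$, the associated \emph{star gate} is
\begin{align}
e^{\pi G/2},\qquad G=\sum_{s,\omega}v_s(\omega)\ket{s_\omega}\bra s-\hc
\end{align}
The gate is \emph{$\Lambda$-dominated} by a distribution $q$ if $|v_s(\omega)|^2\le\Lambda q(\omega)$ for all $s$ and $\omega$. Suppose every $v_s$ is a unit vector. Then the star gate, followed by a sign flip on the roots, exchanges $\ket s$ with $\sum_\omega v_s(\omega)\ket{s_\omega}$ and fixes everything orthogonal to these states. Thus state preparations and compressions are star gates up to such a sign flip.

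\begin{lemma}\label{lem:star}
A star gate that is $\Lambda$-dominated by $q$ has a program of cost $\Lambda$, given by $\ket{\phi_q}$ and
\begin{align}\label{eq:g}
g=\sum_{s}\sum_{\omega:\,q(\omega)>0}\frac{2v_s(\omega)}{\sqrt{q(\omega)}}\,\ket{s_\omega,\bot}\bra{s,\omega}-\hc
\end{align}
\end{lemma}
\begin{proof}
The operator $g$ is a direct sum of zero and of $2\times2$ blocks on the pairs $\{\ket{s,\omega},\ket{s_\omega,\bot}\}$. The two states of a pair have the same support, and each block has norm at most $2\sqrt\Lambda$. The first condition of Eq.~\eqref{eq:program} follows from $\langle\phi_q|\bot\rangle\langle\omega|\phi_q\rangle=\sqrt{q(\omega)}/2$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $p(i)=\norm{A(i,\cdot)}^2/\|A\|_F^2$ and $q(j)=\norm{A(\cdot,j)}^2/\|A\|_F^2$. Then $G_A$ has a program of cost $1$, given by $\ket\phi=\ket{\phi_p}\ket{\phi_q}$ and
\begin{align}\label{eq:gA}
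g=\sum_{A(i,j)\ne0}\frac{4A(i,j)}{\|A\|_F\sqrt{p(i)q(j)}}\ket{i,\bot}\bra{\bot,j}\otimes\ket{\bot,j}\bra{i,\bot}-\hc
\end{align}
\end{lemma}
\begin{proof}
Each term moves $i$ and $j$ between registers, so $g$ is conservative. The first condition of Eq.~\eqref{eq:program} follows from $\langle\phi|\bot,j\rangle\langle i,\bot|\phi\rangle=\sqrt{p(i)q(j)}/4$. For a nonzero column $j$ and a nonzero row $i$,
\begin{align*}
g\ket{\bot,j}\ket\phi=2\sum_{i'}\frac{A(i',j)}{\norm{A(\cdot,j)}}\ket{i',\bot}\ket{\bot,j},\qquad
g\ket{i,\bot}\ket\phi=-2\sum_{j'}\frac{\overline{A(i,j')}}{\norm{A(i,\cdot)}}\ket{\bot,j'}\ket{i,\bot}.
\end{align*}
These vectors have norm $2$ and are pairwise orthogonal. All other basis states are sent to zero by $g(I\otimes\ket\phi)$.
\end{proof}

For a controlled use of $B^{\pm1}$, we control $g$ on the same qubit.

\subsection{Covering a subspace}

Let $V$ be a matrix with unit columns $u_1,\dots,u_r\in\bbc^\Omega$. We say that a coordinate $z$ of a unit vector $u$ is \emph{uncovered} if $|u(z)|^2>4\sum_{a=1}^r|u_a(z)|^2$. The following lemma uses the determinant potential familiar from online row sampling~\cite{CMP16}.

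\begin{lemma}\label{lem:det}
Let $\eta>0$. If the uncovered coordinates of $u$ have probability more than $4\eta$ under $\D_u$, then appending $u$ to $V$ at least doubles $\det(I+VV^\dag/\eta)$.
\end{lemma}
\begin{proof}
Let $x=(\eta I+VV^\dag)^{-1}u$. The determinant is multiplied by $1+u^\dag x$. With $c=V^\dag x$ and $d=\eta x$, we have $u=Vc+d$ and $u^\dag x=\norm c^2+\norm d^2/\eta$. Suppose that $u^\dag x\le1$. Then $\norm c\le1$, so $|(Vc)(z)|\le|u(z)|/2$ at every uncovered $z$ by the Cauchy--Schwarz inequality. Hence $|u(z)|\le2|d(z)|$ at these coordinates, and their total probability is at most $4\norm d^2\le4\eta$.
\end{proof}

\section{Sampling a small set of indices}\label{sec:sampling}

Algorithm~\ref{alg:sub} is the subroutine behind all three upper bounds. Its input is a circuit that starts in sector $\Omega_0$ and ends with a measurement in the standard basis. All gates of the circuit must be conservative, except for $t$ gates that have programs of cost at most $\Lambda$.

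\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\Input{a circuit as above, and $\epsilon$}
Expand each of the $t$ gates into $L=\lceil20t\Lambda/\epsilon\rceil$ steps\;
For each program register, with initial state $\ket{\phi_q}$, toss a fair coin, and on heads draw an independent sample from $q$\;
Output the set $S$ consisting of $\Omega_0$ and all indices drawn\;
\caption{Subsampling\label{alg:sub}}
\end{algorithm}

Let $\Phi$ be the product of all program states, and let $\Phi_S$ be its normalized projection onto sector $S$. The \emph{run on $S$} is the expanded circuit, started with $\Phi_S$ in place of $\Phi$.

\begin{lemma}\label{lem:sub}
Algorithm~\ref{alg:sub} draws $O(tL)$ samples. The run on $S$ never leaves sector $S$. Averaged over $S$, its output distribution is within $\epsilon$ of that of the original circuit.
\end{lemma}
\begin{proof}
Step 2 has the same distribution as measuring $\Phi$ in the standard basis. Therefore
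\begin{align}\label{eq:sectors}
\Phi=\sum_S\sqrt{\Pr[S]}\;\Phi_S .
\end{align}
The other registers start in sector $\Omega_0\subseteq S$, so the run on $S$ starts in sector $S$. Every gate of the expanded circuit is conservative, so the run stays there. Distinct sectors are spanned by disjoint sets of basis states and cannot interfere in the final measurement. The average over $S$ is thus exactly the output distribution of the expanded circuit. Lemma~\ref{lem:expand} completes the proof.
\end{proof}

The run on $S$ is determined by $\Phi_S$ and by the blocks of the gates on sector $S$. The state $\Phi_S$ depends only on the probabilities $q(\omega)$ for $\omega$ inside $S$. The block of $e^{\theta g/L}$ is the exponential of the block of $g$, which involves only those terms of Eqns.~\eqref{eq:g} and~\eqref{eq:gA} whose indices lie in $S$. Note also that Lemma~\ref{lem:sub} holds, with the same proof, if all supports are intersected with a fixed part of $\Omega$.

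It remains to bring an arbitrary algorithm into a suitable form. This is the only place where label invariance is used.

\begin{lemma}\label{lem:normal}
Let $\cQ$ solve a label-invariant problem with $T$ quantum queries. There are a set $\Omega_0$ of size $O(T^2/\epsilon^2)$ and a randomly chosen circuit $\cN$, starting in sector $\Omega_0$, that solves the problem with additional error $\epsilon$. The gates of $\cN$ are of the following kinds.
\begin{enumerate}
\item Conservative gates that depend on the input only through the values told to all algorithms and through whether a row or column held in an index register is zero.
\item At most $T$ reads, which are conservative.
\item $O(T)$ star gates, each either $1$-dominated by $\D_v$ for a global vector $v$, or independent of the input and $2$-dominated by the uniform distribution on a part.
\item At most $T$ \emph{line gates}, which are the star gates that prepare a selected line. Under block access these are replaced by at most $T$ gates $B^{\pm1}$.
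\end{enumerate}
\end{lemma}
\begin{proof}
Choose a uniformly random relabeling $\pi$, run $\cQ$ on $(A^\pi,b^\pi)$, and apply $\pi$ to the output indices. By label invariance and convexity, the resulting distribution is acceptable for $(A,b)$.

We defer all measurements and regard every register of $\cQ$ as a work register. Each oracle for $(A^\pi,b^\pi)$ is the corresponding oracle for $(A,b)$, conjugated by $\ket x\mapsto\ket{\pi x}$ on the row and column registers. To implement it, take a blank index register for each of these two registers, and use a forward query followed by an inverse query:
\[
\ket x\ket\bot\mapsto\ket x\ket{\pi x}\mapsto\ket\bot\ket{\pi x}.
\]
Then apply the oracle for $(A,b)$ to the index registers, and undo the permutation queries. Each output index is written into an index register by one more forward query. There are at most $8T$ permutation queries in all. Each forward query has its argument in a work register and its response in an index register, and each inverse query has them the other way round.

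Let $\Omega_0$ be the union of the parts of size at most $cT^2/\epsilon^2$, for a sufficiently large constant $c$. On such a part we choose the permutation explicitly, and queries to it are conservative. This is the only random choice in $\cN$. On each remaining part, of size $N$ say, we use the compressed oracle. Applying Theorem~\ref{thm:cm} to one part at a time, the output distribution changes by at most $\epsilon$. Databases have at most $8T<N/2$ pairs, so we may restrict Eq.~\eqref{eq:compress} to $|D|\le N/2$.

Now we classify the gates. The gates of $\cQ$ and the reads change only work registers. The middle step of a compressed forward query writes or erases a copy of an index that stays in the database. A compressed inverse query with argument $y$ changes the image of the database only at $y$, which stays in an index register. All of these gates are conservative. A compression in a forward query is a star gate with squared amplitudes $1/(N-|D|)\le2/N$, followed by a sign flip. A state preparation is a star gate of kind 3 or 4, followed by a sign flip. The sign flips are diagonal and of kind 1.
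\end{proof}

\section{Main algorithms and proofs of main theorems}\label{sec:main}

In each of the next three proofs, we fix the random choice in $\cN$ and sample from a distribution within $O(\epsilon)$ of the output distribution of $\cN$. Dividing $\epsilon$ by a constant then gives the theorem. We begin with the simplest case.

\mainblock*
\begin{proof}
By Lemmas~\ref{lem:star} and~\ref{lem:block}, the $O(T)$ gates of kinds 3 and 4 have programs of cost at most $2$. Their distributions can be sampled under block access. Algorithm~\ref{alg:sub} draws $O(T^2/\epsilon)$ samples and returns a set $S$ of size $O(T^2/\epsilon^2)$. Read the submatrix on $(S\cap R)\times(S\cap C)$, together with the norms and vector entries indexed by $S$. These $O(T^4/\epsilon^4)$ values determine the run on $S$. Compute its output distribution and sample from it. Correctness follows from Lemma~\ref{lem:sub}.
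\end{proof}

Under row access, there may be no distribution that dominates all rows at a cost independent of the dimension. We therefore subsample twice: the first round fixes the rows, and the second has to dominate only those.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\Input{the circuit $\cN$ and row access to $(A,b)$, with $R\cap C=\emptyset$}
Let $q_R$ be the average of the uniform distribution on $R$ and the distributions $\D_v$ of the global vectors indexed by $R$\;
Intersect supports with $R$. Apply Algorithm~\ref{alg:sub} with $q_R$ to the star gates that create row indices, obtaining $S\subseteq R$\;
Let $q_C$ be the average of the uniform distribution on $C$, the distributions $\D_v$ of the global vectors indexed by $C$, and $\D_{A(i,\cdot)}$ for the nonzero rows $i\in S$\;
Intersect supports with $C$ instead. In the run on $S$, restrict the line gates to rows in $S$, and apply Algorithm~\ref{alg:sub} with $q_C$ to the remaining star gates, obtaining $Z\subseteq C$\;
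Read $A$ on $S\times Z$, the row norms on $S$, and the vector entries on $S\cup Z$\;
Output a sample from the resulting run\;
\caption{Simulation under row access\label{alg:row}}
\end{algorithm}

\mainrow*
\begin{proof}
We use Algorithm~\ref{alg:row}. Because $R\cap C=\emptyset$, a gate that creates column indices does not change the set of row indices present. In step 2, the only non-conservative gates are therefore the $O(T)$ gates of kind 3 that create row indices. They are $O(1)$-dominated by $q_R$. By Lemmas~\ref{lem:star} and~\ref{lem:sub}, this step causes error at most $\epsilon$, and $|S|=O(T^2/\epsilon^2)$.

In the run on $S$, a line gate can only select a row in $S$, so the restriction in step 4 changes nothing. After it, every remaining star gate is $O(|S|+1)$-dominated by $q_C$. The initial state of the run holds no column index, and all its other gates preserve the set of column indices present. Lemma~\ref{lem:sub} therefore applies again, with error at most $\epsilon$ and
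\[
|Z|=O\bigl(T^2(|S|+1)/\epsilon+T^2/\epsilon^2\bigr)=O(T^4/\epsilon^3).
\]
The new steps also preserve the row indices, so the final run stays in sector $S\cup Z$. The $O(T^6/\epsilon^5)$ values read in step 5 determine $q_R$ on $S$, $q_C$ on $Z$, and all gates on this sector. This proves the query bound.

For the second statement, we show that the final run is an efficient quantum circuit. Store each database as a sorted list. It has $O(T)$ pairs, since a compression, whether expanded or not, changes it at a single point. Reads and queries to the explicit permutations are lookups in tables of polynomial size. A compression in an inverse query exchanges a blank with the uniform superposition over the complement of a short list, which is efficient. Each step $e^{\theta g/L}$ is a direct sum of $2\times2$ rotations. The partner of a basis state and the rotation are computable in polynomial time from the tables, so the step can be implemented efficiently to any inverse-polynomial precision~\cite{AT03}.

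It remains to prepare $\Phi_S$; the state $\Phi_Z$ is handled in the same way. Its amplitudes are the square roots of the probabilities of a sequence of independent, identically distributed draws, conditioned on the event that all draws lie in $S\cup\{\bot\}$ and every element of $S\setminus\Omega_0$ occurs. Put $q=q_R$. The probability that $r$ draws lie in $S\cup\{\bot\}$ and include every element of a given set $S'\subseteq S$ is $r!$ times the coefficient of $x^r$ in
\begin{align}
e^{(1+q(S\setminus S'))x/2}\prod_{y\in S'}\bigl(e^{q(y)x/2}-1\bigr).
\end{align}
This coefficient is computable in polynomial time with rational arithmetic. Hence so is the conditional distribution of each register given the preceding ones, and the registers can be prepared one at a time as in~\cite{GR02}.
\end{proof}

\subsection{When the matrix has low rank}

For a line $\ell$, let $u_\ell\in\bbc^\Omega$ be its normalization, extended by zeros. If $A$ has rank at most $k$, these vectors span a space of dimension at most $2k$. Put $r=\lceil ck\ln(2kT/\epsilon)\rceil$ for a sufficiently large constant $c$.

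Let $\cI$ be a nonempty set of at most $r$ lines, and let $q_\cI$ be the average of $\D_{u_\ell}$ over $\ell\in\cI$. Coordinates are called uncovered with respect to the vectors $u_\ell$, $\ell\in\cI$. For any line $\ell$, let $e_\ell$ be the restriction of $u_\ell$ to its uncovered coordinates. The \emph{truncated} line gate uses the amplitudes $u_\ell-e_\ell$ in place of $u_\ell$, and it is $4r$-dominated by $q_\cI$. A line gate equals its truncation followed by a unitary \emph{correction} $E$. Let $\Pi_\ell$ project onto the basis states in which the gate selects $\ell$. The correction commutes with every $\Pi_\ell$ and is the identity when no line is selected. On the range of $\Pi_\ell$, the generators of the two gates differ by $\norm{e_\ell}$ in norm. Hence, for every vector $\psi$,
\begin{align}\label{eq:correction}
\norm{(E-I)\psi}^2\le\frac{\pi^2}4\sum_\ell\norm{e_\ell}^2\norm{\Pi_\ell\psi}^2 .
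\end{align}

Let $\cN_\cI$ be obtained from $\cN$ by splitting every line gate in this way, and then expanding all star gates as in Algorithm~\ref{alg:sub} with $\Lambda=4r$. By Lemma~\ref{lem:expand}, its output distribution is within $\epsilon$ of that of $\cN$. Its only non-conservative gates are the corrections.

Suppose that on a set $S$ we know the norms, the vector entries, and the entries of the lines in $\cI$. Apart from the corrections, the gates that remain unknown on sector $S$ are the reads of entries of $A$ and the steps of the truncated line gates. We call these \emph{entry gates}. An entry gate $W$ is block diagonal, and each block depends on at most one further entry of $A$, to which we say its basis states \emph{point}.

Given a guess $\widetilde A$ for the submatrix on $(S\cap R)\times(S\cap C)$, define $\widetilde W$ by using the guessed entry in each block. We keep the true norms, the true $q_\cI$, and the truncation rule, so the blocks of Eq.~\eqref{eq:g} still have norm at most $4\sqrt r$. Let $P_W$ project onto the basis states that point to a wrongly guessed entry. For $\psi$ in sector $S$,
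\begin{align}\label{eq:entry}
\|(W-\widetilde W)\psi\|\le\sigma_W\norm{P_W\psi},
\end{align}
where $\sigma_W=2$ for a read and $\sigma_W=4\pi\sqrt r/L$ for a step. Note that $\sum_W\sigma_W\le\Gamma:=15T\sqrt r$.

The \emph{guessed run} starts from $\Phi_S$, uses $\widetilde W$ in place of each $W$, and omits the corrections. It stays in sector $S$, and all of its states can be computed without further queries. We check it with two kinds of probes.
\begin{itemize}
\item An \emph{entry probe} picks each entry gate $W$ with probability $\sigma_W/\Gamma$, and samples a basis state from the guessed run just before $W$. If this state points to an entry, the probe reads that entry. It \emph{fails} if the entry differs from the guess.
\item A \emph{line probe} picks each correction with probability $1/T$, and samples a basis state from the guessed run at that point. If this state selects a line $\ell$, the probe draws $z$ from $\D_{u_\ell}$. It \emph{fails} if $z$ is uncovered for $u_\ell$, which can be decided with $O(r)$ reads.
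\end{itemize}
With any leftover probability, a probe does nothing.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\Input{the circuit $\cN$, access to $(A,b)$, and a set $\cI$ of lines}
Draw $S$ from the program registers of $\cN_\cI$ as in Algorithm~\ref{alg:sub}. On $S$, read the norms, the vector entries, and the lines in $\cI$. Set $\widetilde A=0$\;
Make $h_1=\lceil\Gamma^2\epsilon^{-2}\ln((k+1)/\epsilon^2)\rceil$ entry probes. If one fails at $(i,j)$, read row $i$ and column $j$ within $S$, add $\Delta(\cdot,j)\Delta(i,\cdot)/\Delta(i,j)$ to $\widetilde A$, where $\Delta=A-\widetilde A$ on the submatrix, and repeat this step\;
Make $h_2=\lceil T^2/\epsilon^2\rceil$ line probes. If one fails, return its line\;
Otherwise, return a sample from the output of the guessed run\;
\caption{One trial of the low-rank simulation\label{alg:trial}}
\end{algorithm}

The update in step 2 of Algorithm~\ref{alg:trial} is a step of Gaussian elimination on $\Delta$, and it lowers the rank of $\Delta$ by one. There are therefore at most $k$ updates. Since $|S|=O(rT^2/\epsilon^2)$, the number of queries in a trial is
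\begin{align}\label{eq:trialcost}
O\bigl(r^2T^2/\epsilon^2+kh_1+rh_2\bigr)=\widetilde O(k^2T^2/\epsilon^2).
\end{align}

\begin{claim}\label{claim:trial}
If a trial with $\cI$ returns a line with probability at most $\epsilon^2$, then the distribution of its result is within $9\epsilon$ of the output distribution of $\cN$.
\end{claim}
\begin{proof}
For the set $S$ and the guess held at the end of step 2, let $\alpha$ and $\beta$ be the failure probabilities of one entry probe and one line probe. Call the trial \emph{good} if $\alpha\le\epsilon^2/\Gamma^2$ and $\beta\le\epsilon^2/T^2$. Step 2 examines at most $k+1$ guesses, so the first condition is violated with probability at most $(k+1)e^{-h_1\epsilon^2/\Gamma^2}\le\epsilon^2$. When the second condition is violated, step 3 returns a line with probability at least $1-1/e$. By hypothesis, it is therefore violated with probability at most $2\epsilon^2$.

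Fix the coins used in step 2, so that the final guess is a function of $S$. Let $\rho$ be the probability over $S$ that the trial is not good. The average of $\rho$ over the coins is at most $3\epsilon^2$. Let $U_1,U_2,\dots$ be the gates of $\cN_\cI$, and let $\psi_j^S$ be the state of the guessed run after position $j$. Put
\[
\chi_j=\sum_{S\text{ good}}\sqrt{\Pr[S]}\;\psi_j^S .
\]
We bound $\|U_j\chi_{j-1}-\chi_j\|$. It is zero unless $U_j$ is an entry gate or a correction. The summands of $\chi_{j-1}$ lie in distinct sectors, and these are preserved by entry gates and by the projectors $\Pi_\ell$. For an entry gate $W$, Eq.~\eqref{eq:entry} thus gives the bound $\sigma_W\sqrt{a_j}$, and for a correction, Eq.~\eqref{eq:correction} gives the bound $\frac\pi2\sqrt{d_j}$, where
\begin{align*}
a_j=\sum_{S\text{ good}}\Pr[S]\,\|P_W\psi^S_{j-1}\|^2,\qquad
d_j=\sum_{S\text{ good}}\Pr[S]\sum_\ell\norm{e_\ell}^2\|\Pi_\ell\psi^S_{j-1}\|^2 .
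\end{align*}
By the definition of the probes and of goodness, $\sum_j\sigma_{U_j}a_j\le\epsilon^2/\Gamma$ and $\sum_jd_j\le\epsilon^2/T$, with the sums taken over entry gates and corrections respectively. The Cauchy--Schwarz inequality yields
\begin{align}
\sum_j\|U_j\chi_{j-1}-\chi_j\|\le\sqrt\Gamma\sqrt{\epsilon^2/\Gamma}+\frac\pi2\sqrt T\sqrt{\epsilon^2/T}\le3\epsilon .
\end{align}
By Eq.~\eqref{eq:sectors}, the initial state of $\cN_\cI$ is at distance $\sqrt\rho$ from $\chi_0$. Its final state is therefore within $3\epsilon+2\sqrt\rho$ of the unit vector $\sum_S\sqrt{\Pr[S]}\,\psi^S_{\mathrm{final}}$, where the sum now runs over all $S$. Measuring the latter vector gives the output of the guessed run, averaged over $S$. The distance between two unit vectors bounds the total variation distance of their measurement outcomes.

Averaging over the coins and using the concavity of the square root, the guessed output is within $3\epsilon+2\sqrt3\,\epsilon\le7\epsilon$ of the output of $\cN_\cI$. We add $\epsilon$ for the expansion and $\epsilon^2$ for the event that a line is returned.
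\end{proof}

\mainrank*
\begin{proof}
Start with $\cI$ consisting of one row drawn according to the row norms. Run independent trials, adding every returned line to $\cI$, and abort if $|\cI|$ exceeds $r$. A line in $\cI$ has no uncovered coordinate, so it is never returned again. Once $h_3=\lceil\epsilon^{-2}\ln(r/\epsilon)\rceil$ consecutive trials return no line, run one more trial and output its result. There are at most $rh_3+1$ trials, so Eq.~\eqref{eq:trialcost} gives the stated number of queries.

At most $r$ sets $\cI$ are tried. The probability that we settle on one that violates the hypothesis of Claim~\ref{claim:trial} is thus at most $r(1-\epsilon^2)^{h_3}\le\epsilon$.

It remains to bound the probability of aborting. There are at most $h=(rh_3+1)h_2$ line probes in total. Put $\eta=\epsilon/(4h)$. A probe of the line $\ell$ fails with probability $\norm{e_\ell}^2$. So, except with probability $\epsilon$, every line added has $\norm{e_\ell}^2>4\eta$ at the time it is added. Let $V$ have columns $u_\ell$ for $\ell\in\cI$. If $r$ such lines were added, Lemma~\ref{lem:det} and $\mathrm{rank}(V)\le2k$ would give
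\begin{align}
2^r\le\det(I+VV^\dag/\eta)\le\bigl(1+(r+1)/\eta\bigr)^{2k}.
\end{align}
The logarithm of the right-hand side is $O(k\ln c+k\ln(2kT/\epsilon))$, with an absolute implied constant. This contradicts the choice of $r$ when $c$ is large enough. The total error is $O(\epsilon)$.
\end{proof}

\subsection{When the largest speedups are attained}

We use a theorem of Bansal and Sinha~\cite{BS21} and of Sherstov, Storozhenko, and Wu~\cite{SSW21}. For every fixed $\delta>0$ and every length $\nu$, there is a partial Boolean function $F$ on $\nu$ bits whose bounded-error query complexity is $O(1)$ quantumly and $\Omega(\nu^{1-\delta})$ classically. We make $F$ label-invariant by letting each entry reveal its original position, in the spirit of~\cite{BCG20}. The question is then how many entries a quantum algorithm can locate with $T$ queries. Under row access, it can locate any of $T^2$ rows and any of $T^2$ columns favored by each row, and hence any of $T^2\cdot T^4$ entries.

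\mainlower*
\begin{proof}
Let $M$ be a fixed matrix with distinct positive entries, and let $b$ be the first standard basis vector on $R$. Take $\nu=mn$. For a string $z$ in the domain of $F$, indexed by $R\times C$, put $A_z(i,j)=(-1)^{z(i,j)}M(i,j)$. The valid inputs are the relabelings of the pairs $(A_z,b)$, and the answer is $F(z)$. This is well defined because the absolute value of an entry identifies its original row and column.

For the classical bound, restrict to the inputs $(A_z,b)$ themselves. All norms and sampling distributions are independent of $z$, and a read reveals at most one bit of $z$. So $\Omega((mn)^{1-\delta})$ queries are needed.

A quantum algorithm simulates a query to $z(i,j)$ by finding the current labels of row $i$ and column $j$, reading the sign, and uncomputing. One read tests whether a label is the one sought. The initial success probabilities below are determined by $M$, so amplitude amplification can be made exact~\cite{BHMT02} and run coherently, controlled on $(i,j)$. Since $F$ needs $O(1)$ quantum queries, it suffices to bound the cost of finding labels.

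For statement 1, let $R=\{1,\dots,k\}$ and $C=\{1,\dots,k\}\times\{1,\dots,N\}$. Choose $M(i,(j_1,j_2))$ in $[1,2]$ if $i=j_1$, and in $(0,1/N]$ otherwise. Any row can be found by search with $O(\sqrt k)$ queries. To find column $(j_1,j_2)$, first find row $j_1$. This row has squared norm at most $4N+1$, so its state gives the desired column probability at least $1/(4N+1)$. Amplitude amplification finds the column with $O(\sqrt N)$ queries. Here $mn=k^2N$.

For statement 2, index rows and columns by $\{1,\dots,N\}$. Choose $M(i,j)$ in $[1,2]$ if $j\in\{i,2i,2i+1\}$, and in $(0,1/N]$ otherwise. Every row and column has squared norm at most $13$. Preparing $\ket b$ finds row $1$. From row $i$, we find any of the columns $i$, $2i$, and $2i+1$ with $O(1)$ queries. From column $j$, we find row $j$ with $O(1)$ queries using the column state, and with none if $R=C$. Following the binary expansion of an index, we find any row or column with $O(\log N)$ queries. Here $mn=N^2$.
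\end{proof}

\end{document}
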